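# Wada basins of escape in the four hill potential at every energy below the hill tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the four basins of escape of the four hill potential have one and the same boundary at every positive energy below the hill tops. At each of these energies the flow contains a horseshoe, and the boundary is fractal near every one of its points. The evidence for fractality has so far been numerical. The proof uses neither a small parameter nor a computer, and it applies to a class of product potentials with log-concave factors. We show that the motion between the valleys is a twist map, and that the degenerate equilibrium at the origin excludes any barrier between perpendicular channels.

## 1. Introduction

In an open Hamiltonian system with two degrees of freedom, the exit chosen by a particle can depend very sensitively on its initial condition. The usual explanation is a chaotic saddle, whose stable manifold separates the basins of escape. The review [1] and the book [2] describe this picture.

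With three or more exits the basins may have the Wada property: every boundary point of one basin is a boundary point of all of them [3]. The standard criterion asks for a periodic orbit whose unstable manifold meets every basin and whose stable manifold is dense in the boundary [3,4]. For smooth potentials the property is normally tested numerically at selected energies (see e.g. [5,6,7]). A proof over a whole energy range must exclude invariant barriers between the exits, without assuming that the dynamics is hyperbolic.

The subject of this article is the four hill potential $V=x^2y^2e^{-(x^2+y^2)}$, whose hills have height $E_L=e^{-2}\approx0.135$. Bleher, Grebogi and Ott [8] used it to study the onset of chaotic scattering below $E_L$. Its fractal structure was explored numerically in [9,10]. The closest work is that of Zotos, Chen and Jung [11], who computed the dimension and the entropy of the basin boundaries as functions of the energy. Their entropy test indicates fractality for $0<E<0.125$, and they argue that fractality persists up to $E_L$. To our knowledge, neither fractality nor the Wada property has been proved for this potential.

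We prove both for all $0<E<E_L$. The plan follows Mather's theorem that a convex billiard with a point of zero curvature has no caustics [12], which rests on Birkhoff's theory of twist maps [13]. Here the origin plays the part of the flat point.

Section 2 describes the system and states the theorem. Section 3 constructs the twist map. In Section 4 we exclude barriers and obtain the Wada property. Section 5 treats fractality and its range of energies. Section 6 contains concluding remarks, and Section 7 lists what is new and gives an application to lattices.

## 2. Mathematical formulation of the dynamical system

We consider the equations
$$\ddot x=-V_x,\qquad \ddot y=-V_y,\qquad V(x,y)=f(x)g(y),\tag{1}$$
with energy $E=\frac12(\dot x^2+\dot y^2)+V$. The functions $f$ and $g$ are even and real analytic near $[-1,1]$, and each of them satisfies
$$f(0)=0,\qquad f'(1)=0,\qquad f>0\ \text{ and }\ (\log f)''<0\ \text{ on }(0,1].\tag{2}$$
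Hence $f'>0$ on $(0,1)$ and $f''(1)<0$. The four hill potential is the case $f(x)=g(x)=x^2e^{-x^2}$, where $(\log f)''=-2-2/x^2$. The hill tops $(\pm1,\pm1)$ have height $E_L=f(1)g(1)$. Unless stated otherwise, $0<E<E_L$.

Let $Q=(-1,1)^2$, and let $M$ be the part of the energy surface lying over $Q$. The sides $x=1$, $y=1$, $x=-1$, $y=-1$ are the *gates* $1,2,3,4$, numbered modulo 4. The corners are energetically forbidden.

The sets $\{x=c,\ \dot x=0\}$ and $\{y=c,\ \dot y=0\}$ are invariant for $c=0,\pm1$. An orbit that meets an axis or a gate therefore either runs along it or crosses it transversally. As noted in [9,11], gate $j$ carries a periodic orbit $\gamma_j$, and in the four hill potential a particle that leaves through a gate never returns.

The *basin* $B_j$ is the set of points of $M$ whose orbit leaves $Q$ through gate $j$. The basins are open and disjoint. Let $W^s_j$ be the set of points of $M$ whose orbit stays over $Q$ and tends to $\gamma_j$ as $t\to+\infty$. Define $W^u_j$ in the same way for $t\to-\infty$. Closures and boundaries are taken in $M$.

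**Theorem.** *Assume (2). For every $E\in(0,E_L)$ the following hold.*

1. *The four basins have a common boundary $\mathcal W$, and $\mathcal W=\overline{W^s_j}$ for each $j$.*
2. *$W^u_i$ meets $B_j$ for all $i,j$. For each of the sixteen pairs $(i,j)$, a nonempty open set of orbits enters through gate $i$ and leaves through gate $j$.*
3. *The orbit $\gamma_1$ has a transverse homoclinic orbit over $Q$, so the flow has a horseshoe and positive topological entropy. There is $d=d(E)>0$ such that every open set meeting $\mathcal W$ meets it in Hausdorff dimension at least $2+d$.*

In a flow box each basin is a union of orbit segments. Thus on any surface transverse to the flow the basins again have a common boundary, of dimension at least $1+d$ near each of its points.

## 3. Motion between the valleys

In this section, and up to the end of Proposition 4, we replace $f$ and $g$ outside $[-1,1]$ by the constants $f(1)$ and $g(1)$. This does not affect an orbit until it leaves $Q$. The force remains Lipschitz. Each gate now opens into a straight channel, along which the particle moves at constant speed while oscillating across it.

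Since $V$ is even, the point $(|x|,|y|)$ moves in the first quadrant and is reflected by the axes. We call the motion between two consecutive reflections a *flight*. During a flight $x$ and $y$ are concave functions of time.

Every flight ends. Otherwise $x$ and $y$ would be nondecreasing, so $V$ would stay between a positive constant and $E$. Then $V_x+V_y$ would be bounded below by a positive constant, giving $\dot x+\dot y\to-\infty$.

The following lemma is where log-concavity enters. Its proof uses a monotone quadratic form, in the manner of the cone methods of [14].

**Lemma 1.** *Consider a flight that meets the square $(0,1)^2$. Let $(\xi,\eta)$ solve the variational equations along it, with $\dot\xi=\dot\eta=0$ at both ends. Then $(\xi,\eta)$ is a constant multiple of $(\dot x,\dot y)$.*

*Proof.* A particle that passes into a channel stays there, so the flight lies in $(0,1)^2$ during a single interval $(t_0,t_1)$. On this interval put
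$$a=\frac{f'}{f},\quad b=\frac{g'}{g},\quad k_1=-\frac{a'}{a^2},\quad k_2=-\frac{b'}{b^2},\quad X=a\dot x,\quad Y=b\dot y,$$
and $k=k_1+k_2$. By (2), $a,b,k_1,k_2$ are positive. Equations (1) give
$$\dot V=(X+Y)V,\qquad \dot X=-k_1X^2-Va^2,\qquad \dot Y=-k_2Y^2-Vb^2.\tag{3}$$
With $\omega=a\xi+b\eta$, the variational equations are
$$\ddot\xi=-V(a\omega+a'\xi),\qquad \ddot\eta=-V(b\omega+b'\eta).$$
The variation of the energy is constant. It vanishes at the start, because $\nabla V=0$ on the axes. We may therefore define
$$\varepsilon=Va\xi+\dot x\dot\xi=-(Vb\eta+\dot y\dot\eta),\qquad Z=\frac{\dot\xi}{a}-\frac{\dot\eta}{b}.$$
Differentiation gives
$$\frac{d}{dt}\frac{\dot\xi}{a}=-V\omega+k_1\varepsilon,\qquad \frac{d}{dt}\frac{\dot\eta}{b}=-V\omega-k_2\varepsilon,\qquad \dot\varepsilon=V(Ya\xi-Xb\eta).$$
Eliminating $\xi$ and $\eta$ by the two expressions for $\varepsilon$, we obtain
$$\dot Z=k\varepsilon,\qquad \dot\varepsilon=(X+Y)\varepsilon-XYZ.\tag{4}$$

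Let $\rho=XY/(X+Y)$ where $XY>0$, and $\rho=0$ elsewhere. Then $|\rho|\le\min(|X|,|Y|)$ and $\rho$ is continuous. The product $XY$ has at most two zeros, since $\dot x$ and $\dot y$ strictly decrease. Set
$$\Phi=\frac{\varepsilon Z-\rho Z^2}{V}.$$
Away from those zeros, (3) and (4) give
$$V\dot\Phi=k(\varepsilon-\rho Z)^2-\big[\dot\rho+k\rho^2-(X+Y)\rho+XY\big]Z^2.\tag{5}$$
Where $XY<0$ the bracket equals $XY$. Where $XY>0$ we have $1/\rho=1/X+1/Y$, and by (3) the bracket equals $-V\rho^2(\dot x^{-2}+\dot y^{-2})$. It is negative in both cases, so $\Phi$ is nondecreasing.

We claim that $\Phi\to0$ at $t_0$ and at $t_1$. We may assume that $\dot\xi=\dot\eta=0$ at the end under consideration. On an axis this is the hypothesis. At a crossing of $x=1$ with $y>0$, we have $\dot\xi=0$ because $\ddot\xi=0$ in the channel. There $\ddot x=0\ne\ddot y$, so subtracting a multiple of $(\dot x,\dot y)$ also makes $\dot\eta=0$, and this changes neither $\varepsilon$ nor $Z$. A crossing of $y=1$ is treated in the same way.

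From the identity
$$\frac{\varepsilon Z}{V}=\xi\dot\xi+\eta\dot\eta+\frac{\dot x\dot\xi^2}{V_x}+\frac{\dot y\dot\eta^2}{V_y}$$
and the bound on $\rho$, we get
$$|\Phi|\le|\xi\dot\xi+\eta\dot\eta|+3|\dot x|\frac{\dot\xi^2}{V_x}+3|\dot y|\frac{\dot\eta^2}{V_y}.$$
Let $\tau$ be the time to the end. Since axes and gates are crossed transversally, $V_x=f'(x)g(y)$ has exact order $\tau^n$ for some $n\ge0$. If $n=0$, then $\dot\xi^2/V_x\to0$ at once. If $n\ge1$, then $V_{xx}$ and $V_{xy}$ are $O(\tau^{n-1})$. Hence $\dot\xi=O(\tau^n)$, and again $\dot\xi^2/V_x\to0$. The same holds for $\dot\eta^2/V_y$, which proves the claim.

Thus $\Phi\equiv0$, and (5) forces $Z=\varepsilon=0$ at any instant with $XY\neq0$. At such an instant $Z=0$ gives $(\dot\xi,\dot\eta)=c(\ddot x,\ddot y)$ for some $c$, and $\varepsilon=0$ then gives $(\xi,\eta)=c(\dot x,\dot y)$. Uniqueness for the variational equations completes the proof. ∎

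We now describe the flights by a map. Put $P(s)=(s,0)$ for $s\ge0$ and $P(s)=(0,-s)$ for $s\le0$. Let $(\alpha,s)$ denote the line through $P(s)$ with inclination $\alpha\in\mathbb R/\pi\mathbb Z$. Remove from this cylinder the sets $\{\alpha=0,\ s\ge0\}$ and $\{\alpha=\pi/2,\ s\le0\}$, which describe motion along an axis, and call the rest $\mathbb A$. Each vertical $\alpha=\mathrm{const}$ meets $\mathbb A$ in an interval.

A point of $\mathbb A$ determines a flight: fire the particle along the line into the quadrant with speed $\sqrt{2E}$. The lines $(-\psi,0)$ with $0<\psi<\pi/2$ only touch the quadrant, and we take their flights to be single points. Let $I$ send the line at one end of a flight to the line at its other end, and put
$$R(\alpha,s)=(-\alpha,s),\qquad F=R\circ I.$$
The iterates of $F$ record the successive reflections. Both $I$ and $R$ are involutions, so $F^{-1}=RFR$.

Flights near the one-point flights are almost straight, because the force is $O(r^3)$ at distance $r$ from the origin. Locally uniformly in $\psi\in(0,\pi/2)$,
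$$F(-\psi,s)=\big(\psi+O(s^4),\ -s\tan\psi+O(s^2)\big)\qquad(s\ge0).\tag{6}$$
For $s\le0$ the same holds with $\cot\psi$ in place of $\tan\psi$. All other flights end transversally, so their duration is locally Lipschitz in $(\alpha,s)$. Hence $F$ is a homeomorphism of $\mathbb A$.

By Liouville's theorem, $F$ preserves the flux measure $m$, with density $|\sin\alpha|$ for $s>0$ and $|\cos\alpha|$ for $s<0$. The map $R$ also preserves $m$.

The vector $\int\nabla V\,dt$, taken over a flight, is nonzero and has a polar angle $\mu\in[0,\pi/2]$. The initial and final speeds are equal, so the final inclination is $2\mu-\alpha$. Put $\Delta=\pi-2\mu$, and $\Delta(-\psi,0)=2\psi$ for one-point flights. Then $\Delta$ is continuous, $\Delta\circ I=\Delta$, and $F$ lifts to the plane as
$$F(\alpha,s)=\big(\alpha+\Delta(\alpha,s),\ s'\big),\qquad 0\le\Delta\le\pi.\tag{7}$$
We have $\Delta=0$ exactly for flights contained in $x\ge1$, and $\Delta=\pi$ exactly for flights contained in $y\ge1$.

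**Lemma 2.** *(a) On each vertical, $\Delta$ is nonincreasing in $s$, and it is strictly decreasing where $0<\Delta<\pi$.*

*(b) Near each point $(\psi,0)$ with $0<\psi<\pi/2$, the function $\Delta$ is Lipschitz, and $\partial_s\Delta\le-c<0$ for $s\ne0$.*

*Proof.* Let $s\ne0$ and $0<\Delta<\pi$. The flight meets $(0,1)^2$ and crosses the gates only transversally, so the flow is $C^1$ in the initial data. The force vanishes at the end of the flight, so the variation of the flight time does not contribute to that of the final velocity.

The $s$-derivative of the final velocity is therefore the final value of $(\dot\xi,\dot\eta)$, for the variation with initial data $(\xi,\eta)=P'(s)$ and $\dot\xi=\dot\eta=0$. Since $P'(s)$ is not parallel to the initial velocity, Lemma 1 shows that this derivative is nonzero. The final speed is fixed, so $\partial_s\Delta\neq0$.

On the half-line $s>0$ we have $\Delta<\pi$, and $\Delta=0$ for large $s$. If $\partial_s\Delta$ were positive at a point with $\Delta>0$, then $\Delta$ would have a positive maximum at a larger $s$. We have just excluded this. The half-line $s<0$ is treated in the same way, using $\pi-\Delta$. Continuity at $s=0$ gives (a).

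Near $(\psi,0)$, the derivatives of $\Delta$ extend continuously to $s=0$ from either side. Lemma 1 also applies to the flight from the origin, so both limits of $\partial_s\Delta$ are nonzero. This gives (b). ∎

The first coordinate of $F^{-1}(\beta,s)$ is $\beta-\Delta(-\beta,s)$, which is nondecreasing in $s$. This yields an ordering rule in the lifted plane.

**(O)** *If $F(z_1)$ and $F(z_2)$ lie on the same vertical and $z_1$ is strictly to the left of $z_2$, then $F(z_1)$ is strictly below $F(z_2)$.*

## 4. Escape dynamics

Call $U\subset\mathbb A$ an *upper set* if it contains, with each of its points, all points of $\mathbb A$ above it on the same vertical. The next lemma is the analogue of Mather's flat point argument.

**Lemma 3.** *There is no upper set $U$ with $F(U)=U$ that contains $\{s>1\}$ and is disjoint from $\{s<-1\}$.*

*Proof.* Suppose that $U$ exists, and let $\Psi=\{\psi\in(0,\pi/2):(\psi,0)\in U\}$. An orbit fired from the origin close to the $x$-axis leaves through gate 1 and reaches $s>1$. One fired close to the $y$-axis reaches $s<-1$. Hence $\Psi$ is nonempty, and $\psi_0=\sup\Psi$ lies in $(0,\pi/2)$.

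Write $\beta=\alpha+\Delta$. By Lemma 2(b) there is $K>0$ such that
$$\beta(\alpha+h,s+Kh)\le\beta(\alpha,s)\le\beta(\alpha+h,s-Kh)$$
for $(\alpha,s)$ near $(\psi_0,0)$ and small $h>0$. So $\beta(\alpha+h,s_1)=\beta(\alpha,s)$ for some $s_1$ with $|s_1-s|\le Kh$. By (O), $F(\alpha+h,s_1)$ lies above $F(\alpha,s)$. Since $U$ is an invariant upper set, it follows that
$$(\alpha,s)\in U\ \Longrightarrow\ (\alpha+h,\ s+Kh)\in U.\tag{8}$$

Take $\psi\in\Psi$ close to $\psi_0$. Since $F(-\psi,0)=(\psi,0)$, the set $U$ contains $(-\psi,0)$. It therefore contains $(-\psi,\sigma)$ and $F(-\psi,\sigma)$ for every $\sigma>0$. For small $\sigma$, use (6) and apply (8) to $F(-\psi,\sigma)$, choosing $h$ so as to reach $s=0$. We obtain
$$\psi+\frac{\sigma\tan\psi}{K}+O(\sigma^2)\in\Psi,$$
with an error that is uniform in $\psi$. Fix a small $\sigma$ and let $\psi$ tend to $\psi_0$ in $\Psi$. This produces a point of $\Psi$ larger than $\psi_0$, a contradiction. ∎

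Birkhoff's theorem does not apply directly to $F$, whose domain has slits and whose twist degenerates. We replace it by the following argument, which uses ordering ideas familiar from the theory of twist maps [13,15,16].

**Proposition 4.** *Some orbit fired into $Q$ from the point $(1,0)$ leaves through gate 2 or gate 4.*

*Proof.* Suppose not. In the lifted plane consider the curves
$$\Gamma_n(t)=F^n(t,1),\qquad \pi/2\le t<\pi,\quad n\ge0.$$
They all start at the fixed point $(\pi/2,1)$, which represents $\gamma_1$. By assumption they lie in $\{s>-1\}$.

For $\alpha>\pi/2$, let $t_n(\alpha)$ be the first parameter at which $\Gamma_n$ reaches the vertical $\alpha$, if it does. Let $U_n$ consist of the points of the lifted $\mathbb A$ lying strictly above one of the points $\Gamma_n(t_n(\alpha))$. This is a Borel set, since $t_n$ is monotone.

We first show that $F(U_n)\subset U_{n+1}$. Let $z=(\alpha,s)$ lie above $z_1=\Gamma_n(t_n(\alpha))$, and let $\beta\ge\alpha$ be the first coordinate of $F(z)$. By Lemma 2(a), the first coordinate of $F(z_1)$ is at least $\beta$. Hence $t'=t_{n+1}(\beta)$ exists and $t'\le t_n(\alpha)$. There are two cases.

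- If $t'<t_n(\alpha)$, then $\Gamma_n(t')$ is strictly to the left of $z$. By (O), $F(z)$ lies above $\Gamma_{n+1}(t')$.
- If $t'=t_n(\alpha)$, then $\Delta(z)=\Delta(z_1)$, and by Lemma 2(a) this value is $0$ or $\pi$. The two flights are translates of each other in a straight channel. Again $F(z)$ lies above $F(z_1)=\Gamma_{n+1}(t')$.

Let $U$ be the projection of $\bigcup_nU_n$ to the cylinder. It is an upper set contained in $\{s>-1\}$, and $F(U)\subset U$. It contains $U_0=\{s>1,\ \pi/2<\alpha<\pi\}$, that is, all states in the $x$-channel that move inwards.

Next we use the invariance of $m$. Put
$$U'=U\cap\{s\le1\},\qquad \mathcal E_{\rm in}=\{s\le1\}\cap F(\{s>1\}),\qquad \mathcal E_{\rm out}=\{s\le1\}\cap F^{-1}(\{s>1\}).$$
A flight from $s>1$ to $s\le1$ starts in $U_0$, so $\mathcal E_{\rm in}\subset U'$. Moreover $\mathcal E_{\rm out}=R\,\mathcal E_{\rm in}$, and $m(U')<\infty$. Now
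$$F(U'\setminus\mathcal E_{\rm out})\subset U'\setminus\mathcal E_{\rm in},\qquad m(U'\setminus\mathcal E_{\rm out})\ge m(U')-m(\mathcal E_{\rm out})=m(U'\setminus\mathcal E_{\rm in}).$$
Up to null sets, therefore, the inclusion is an equality and $\mathcal E_{\rm out}\subset U'$. Also, $F$ maps $\{s>1\}\cup\mathcal E_{\rm out}$ onto $\{s>1\}\cup\mathcal E_{\rm in}$. Hence the upper set $\hat U=U\cup\{s>1\}$ is invariant up to a null set.

Let $U^\circ$ be the set of points having a neighbourhood almost all of which lies in $\hat U$. It is exactly invariant, because $F$ is a measure-preserving homeomorphism. It is an upper set, because upward translations preserve null sets. It contains $\{s>1\}$ and is disjoint from $\{s<-1\}$. This contradicts Lemma 3. ∎

We return to the analytic potential and describe the flow near $\gamma_1$; the other gates are similar. The normal variational equation is $\ddot\xi=-f''(1)g(y(t))\,\xi$, whose coefficient is nonnegative and not identically zero. Its monodromy matrix has positive entries and trace larger than 2. So $\gamma_1$ is hyperbolic with positive multipliers, and each of its invariant manifolds has an inner branch ($x<1$) and an outer branch ($x>1$). Near $\gamma_1$ we have $(x-1)\ddot x\ge0$, so an orbit that crosses the gate outwards moves steadily away.

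Moser's theorem [17] states that an analytic area-preserving map near such a fixed point takes the form
$$\Pi(u,w)=\big(\lambda(uw)\,u,\ w/\lambda(uw)\big),\qquad\lambda(0)>1,\tag{9}$$
in suitable analytic coordinates, with $\lambda$ analytic. We apply it to the return map on the section $y=0$, $\dot y>0$, choosing the positive half-axes to be the inner branches.

Transported by the flow, $u$ is an analytic function near any given point of $W^s_1$, and its zero set is a piece of $W^s_1$. Orbits on the *exit side* $u<0$ follow the outer unstable branch and leave through gate 1. Orbits on the *return side* $u>0$ follow the inner unstable branch without leaving $Q$.

Consider a path tending to $\{u=0\}$ from one side, and a small $u_0$ with the sign of that side. For all large $n$, the intermediate value theorem gives a point of the path with $\lambda(uw)^nu=u_0$. Its $n$-th image tends to $(u_0,0)$. We record this as follows.

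**(P)** *A path that tends to $W^s_j$ from the return side contains points whose orbits pass arbitrarily close to any prescribed point of $W^u_j$ before leaving $Q$. From the exit side, the orbits approach any prescribed point of the outer unstable branch.*

**Lemma 5.** *If a path in $M$ lies in $B_j$ except for its endpoint, then the endpoint lies in $W^s_j\cup W^s_{j+2}$.*

*Proof.* Take $j=1$. The basins are open and disjoint, so the orbit of the endpoint never leaves $Q$. It does not run along the $y$-axis, so the zeros of $x(t)$ are simple. After a small time shift and a shortening of the path, $x\neq0$ on the path.

The number of zeros of $x(t)$ before the exit is then locally constant along the part of the path in $B_1$, and hence equals a constant $n$. Simple zeros persist under perturbation, so the limiting orbit has at most $n$ of them.

Thus $x$ eventually has one sign, say $x>0$. Being concave and bounded, it tends to a limit $x_\infty\in(0,1]$, and $\dot x\to0$. On the $\omega$-limit set we have $f'(x_\infty)g(y)=0$. If $x_\infty<1$, this gives $y\equiv0$ and $E=0$, which is false. So $x_\infty=1$, and the orbit tends to $\gamma_1$. ∎

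*Proof of part 1 of the Theorem.* Turn the firing direction in Proposition 4 continuously to the direction of the negative $x$-axis, whose orbit lies in $B_3$. By Lemma 5, some orbit entering through gate 1 lies in $W^s_2\cup W^s_4$. By time reversal and the two reflections, each of $W^u_2,W^u_4$ meets each of $B_1,B_3$. Interchanging the roles of $x$ and $y$, we conclude that
$$W^u_i\cap B_{i\pm1}\ne\emptyset\qquad\text{for all }i.\tag{10}$$

This sharpens Lemma 5. Near its endpoint, the path of that lemma avoids $\{u=0\}$, so it lies on one side. By (P) and (10), on the return side it would contain points of $B_{j\pm1}$. We have thus shown:

**(S)** *A path that lies in $B_j$ except for its endpoint ends on $W^s_j$, from the exit side.*

Any connected neighbourhood of a point of $\partial B_j$ contains such a path, so $\partial B_j\subset\overline{W^s_j}$. The exit side gives the reverse inclusion. Finally, (P) and (10) give $W^s_j\subset\partial B_{j\pm1}$. Hence $\partial B_j\subset\partial B_{j\pm1}$ for all $j$, and the four boundaries coincide. ∎

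## 5. Influence of the energy $E$

We now show that the boundary is fractal at each energy below $E_L$. We first need a contact between invariant manifolds on the return side.

**Lemma 6.** *There is an analytic arc in $W^u_1$ that ends on $W^s_2$ and otherwise lies on the return side.*

*Proof.* Let $C$ be the local inner unstable curve of $\gamma_1$ in the section $y=0$. It is connected and analytic, and it meets $B_2$ and $B_4$ by (10). Choose $n$ so that the set $S$ of points of $C$ leaving through gate 2 after exactly $n$ further zeros of $y$ is nonempty. This set is open in $C$.

A point $z\in C$ in $\overline S\setminus S$ lies in no basin, and its orbit has at most $n$ zeros of $y$. As in Lemma 5, $z\in W^s_2\cup W^s_4$. The corresponding analytic function $u$ does not vanish identically on $C$ near $z$, since $S$ accumulates at $z$. It therefore has a constant sign on each side of $z$ in $C$.

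If it is positive on one side for some such $z$, the lemma follows, after a reflection in the $x$-axis if necessary. Otherwise, for every such $z$, all points of a punctured neighbourhood of $z$ in $C$ leave through the same gate after the same number of zeros. They then all belong to $S$. So $\overline S$ is open and closed in $C$, contradicting $C\cap B_4\ne\emptyset$. ∎

*Proof of part 2.* By Lemma 6 and (P), $W^u_1$ accumulates on $W^u_2$. By (10) it therefore meets $B_1$ and $B_3$, as well as $B_2$ and $B_4$. The other gates are treated alike. Near a point of $W^u_i\cap B_j$, the orbits on one side of $W^u_i$ have entered through gate $i$, by the time-reversed description of the exit side. ∎

*Proof of part 3.* We use the normal form to turn a contact of finite order into a transverse intersection, as Churchill and Rod do in [18].

Work in the chart (9) at $\gamma_2$. Lemma 6 gives an analytic arc $C_1\subset W^u_1$ in $u>0$, ending at a point $(0,w_0)$ with $w_0>0$. Time reversal gives an analytic arc $C_2\subset W^s_1$ in $w>0$, ending at a point $(u_0,0)$ with $u_0>0$.

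On each arc, $\kappa=uw$ vanishes to finite order at the endpoint, so it can serve as a parameter nearby. Write $\log w=\varphi_1(\kappa)$ on $C_1$ and $\log u=\varphi_2(\kappa)$ on $C_2$. Each $\varphi_i$ is analytic in a fractional power of $\kappa$. Thus it is bounded, and $\kappa\varphi_i'(\kappa)\to0$ as $\kappa\to0$.

Since $\Pi$ preserves $\kappa$, the intersections of $\Pi^n(C_1)$ with $C_2$ are the roots of
$$\Theta_n(\kappa)=\log\kappa-\varphi_1(\kappa)-\varphi_2(\kappa)+n\log\lambda(\kappa).$$
This function tends to $-\infty$ as $\kappa\to0$. At a fixed small $\kappa$ it is positive for large $n$. So it has a root, which is exponentially small in $n$. At this root
$$\kappa\,\Theta_n'(\kappa)=1+o(1)+O(n\kappa)\neq0 .$$
Hence $W^u_1$ and $W^s_1$ intersect transversally.

We use the following standard facts [19, Chapters 2 and 4]. Every neighbourhood of a hyperbolic periodic orbit together with a transverse homoclinic orbit contains a horseshoe that includes the periodic orbit. Its local stable manifolds form a lamination with Lipschitz holonomy. Transversally this lamination is a Cantor set, with the same Hausdorff dimension $d>0$ near each point. The leaves asymptotic to the periodic orbit are dense in it.

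Choose the neighbourhood so small that it meets no gate except gate 1, and meets that gate only near $\gamma_1$. An orbit that stays in this neighbourhood cannot cross the gate outwards. The part of the lamination over $Q$ is therefore contained in $\overline{W^s_1}=\mathcal W$. So $\mathcal W$ has dimension at least $2+d$ near each point of $W^s_1$ close to $\gamma_1$.

By part 1, any open set meeting $\mathcal W$ meets $W^s_1$. The flow carries part of it diffeomorphically onto a neighbourhood of such a point, preserving $\mathcal W$. ∎

The diagrams of [11] colour an orbit by the sector, bounded by the diagonals, in which it reaches the circle $r=7$. Let $S_j\subset M$ be the set of points whose orbit reaches this circle in the interior of the sector facing gate $j$.

**Corollary 7.** *In the four hill potential, $\mathcal W\subset\partial S_j$ for every $j$ and every $E\in(0,e^{-2})$. The basin boundary in the $(r,\phi)$ diagrams of [11] has Hausdorff dimension larger than 1.*

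*Proof.* A direct calculation gives
$$\frac{d^2}{dt^2}\frac{r^2}{2}=2E+2(r^2-3)V,\tag{11}$$
which is positive for $r\ge\sqrt3$. Escaping orbits therefore cross $r=7$ transversally, and the sets $S_j$ are open and disjoint.

The outer unstable branch of $\gamma_1$ is connected, lies in $x>1$, and is symmetric under $y\mapsto-y$. So one of its orbits passes through $(7,0)$. By (P), $W^s_1\subset\overline{S_1}$. By symmetry and part 1, $\mathcal W\subset\overline{S_j}$ for all $j$, and disjointness gives $\mathcal W\subset\partial S_j$.

The diagrams are drawn on the surface $\dot r=0$. By (11), $\gamma_1$ crosses it transversally at $(1,0)$. Hence $W^s_1$ crosses it transversally nearby, and part 3 applies. ∎

The range of energies cannot be extended beyond $E_L$. For $E>E_L$ no orbit is trapped, as stated in [11] and as the following argument confirms.

A trapped orbit would have, in its limit set, an orbit staying in $\overline Q$ for all times. On the latter put $G=\frac12\dot y^2+f(1)g(y)$, so that
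$$\dot G=\big(f(1)-f(x)\big)g'(y)\,\dot y .$$
Suppose that $G>E_L$ at some instant. Reversing time if necessary, we may assume $y\dot y\ge0$. Then $G$ is nondecreasing and $\dot y^2\ge2(G-E_L)$, so the orbit leaves. Hence $G\le E_L$ always. But then $\dot x^2\ge2(E-E_L)$ always, which is impossible.

The Wada property fails as well. Only two basins are present near an orbit that leaves through a corner transversally to both sides.

## 6. Discussion

We have shown that the basins of escape have a common fractal boundary at every energy between the valley floors and the hill tops. Two features of the potential are responsible. Log-concavity makes each flight twist in the same sense. The flatness of the potential at the origin makes the twist of the shortest flights degenerate, and this is incompatible with an invariant barrier.

This bears on the question, raised in [11], of how degeneracies of the potential affect the chaotic set. In the class (2), the degenerate crossing of the valleys forces all four channels to communicate, however small the energy is.

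We do not assume or claim that the whole trapped set is hyperbolic. Stable islands are allowed, and they have been found numerically in the low-energy limit $V=x^2y^2$ [20].

Three matters are left open. We give no estimate of $d(E)$, so the decrease of the dimension with $E$ observed in [11] remains a numerical finding. The single energy $E=E_L$ is not treated. Finally, the Theorem concerns basins defined by the gates, and we have not proved that the gate always determines the sector at $r=7$. Corollary 7 shows that every point of $\mathcal W$ is a Wada point of the sector colouring, but it does not exclude additional boundary arcs in that colouring.

## 7. Novelty and applications

The results go beyond [8–11] in the following respects.

1. Fractality of the basin boundaries is proved for all $0<E<E_L$, including the range above $0.125$ where the entropy test of [11] is inconclusive. It holds near every boundary point.
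2. The stronger Wada property is proved on the same range, together with the existence of all sixteen transitions between the gates.
3. The twist property of Lemma 2, and with it the Theorem, holds for every product potential satisfying (2). No symmetry between $x$ and $y$ is needed.

In [11] it is suggested that the square $Q$ be repeated periodically, so that an escape becomes a jump to a neighbouring cell. The resulting potential is of class $C^2$. The Theorem determines which sequences of jumps can occur.

**Corollary 8.** *In the periodic potential, fix $E\in(0,E_L)$ and an open set $N\subset M$ that meets $\mathcal W$. Every infinite nearest-neighbour walk on the lattice of cells, starting at $Q$, is the sequence of cells visited by some orbit starting in $N$.*

*Proof.* Let the first step use gate $j$. By part 1, $N$ contains a path in $B_j$ that ends on $W^s_j$ from the exit side. The orbit $\gamma_j$ is still hyperbolic, and its outer unstable branch is now the manifold $W^u_{j+2}$ of the next cell. Property (P) still holds, by the Hartman–Grobman theorem.

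By part 2, the states of these orbits just after entering the next cell form a path that meets all four basins of that cell. By (S), for any prescribed gate $k$, this path contains a compact subpath that lies in $B_k$ except for an endpoint on $W^s_k$.

Repeating the construction gives nested compact intervals of initial conditions, the $n$-th of which realizes the first $n$ steps of the walk. Any point of their intersection realizes the whole walk. ∎

The corollary applies in particular to the analytic lattice potential $\sin^2(\pi x/2)\sin^2(\pi y/2)$, whose factors satisfy (2).
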